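\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newcommand{\Aff}{{\mathbb{A}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\J}{{\mathcal{J}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\NE}{\overline{\operatorname{NE}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
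\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\newtheorem*{BGConjecture}{Broustet--Gongyo Conjecture}

\title{Separable Endomorphisms of Fano Varieties \\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, in every positive characteristic and every dimension at least five, there is a smooth Fano variety which has a separable polarized endomorphism and is not toric. Smooth Fano varieties with such endomorphisms can also fail to be rigid or Frobenius split. Our approach is to perturb the Frobenius morphism and to blow up where the perturbation is small. This shows more generally that every blow-up of affine space which is centred at the origin and defined over a finite field is an open subset of a projective variety with a separable polarized endomorphism. As applications, we obtain a smooth surface with such an endomorphism that is not of Calabi--Yau type, and a smooth threefold with such an endomorphism that has infinitely many contractible extremal rays.
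\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $p>0$, and consider a surjective endomorphism $f$ of a projective variety $X$ over $k$. We call $f$ \textit{polarized}, or \textit{$q$-polarized}, if $f^*A\sim qA$ for an ample divisor $A$ and an integer $q\geq 2$. Projective toric varieties carry such maps. Over the complex numbers, it is expected that no other smooth rationally connected variety does; see \cite[Question~4.4]{fakhruddin} and \cite[Question~1.1]{mzz}. Nakayama proved this for surfaces \cite{nakayama2002}, and Meng, Zhang, and Zhong proved it for Fano threefolds \cite[Theorem~1.4]{mzz}.

In characteristic $p$ an extra hypothesis is needed, since the Frobenius morphism of any projective variety over a finite field is polarized. One can ask that $\deg f$ be prime to $p$, or only that $f$ be separable. For rational surfaces these hypotheses lead to different answers: Nakayama showed that the first forces a smooth rational surface to be toric and that the second does not \cite[Proposition~4.4, Example~4.5]{nakayama2010}. For Fano varieties, the evidence has pointed towards a single answer. Totaro proved that a smooth Fano threefold with a polarized endomorphism of degree prime to $p$ is toric, and that for del Pezzo surfaces separability already suffices \cite[Theorem~6.1, Proposition~6.4]{totaro}. These results leave the following problem open.

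\begin{question}
Is every smooth Fano variety with a separable polarized endomorphism toric?
\end{question}

Our first result gives a negative answer in every positive characteristic.

\begin{theorem}\label{intro:main1}
For every prime $p$ and every $n\geq 5$, there is a smooth Fano variety of dimension $n$ and Picard number four which is not toric and has a separable $p$-polarized endomorphism. The variety and the endomorphism are defined over $\FF_p$.
\end{theorem}

One might still hope that such Fano varieties resemble toric ones. Kawakami and Totaro proved two results of this kind when $\deg f$ is prime to $p$. First, $X$ satisfies Bott vanishing \cite[Theorem~C]{kt}. For a smooth Fano variety this gives $H^1(X,T_X)=0$, so that $X$ is rigid. Second, if $X$ is a smooth Fano variety, then it is globally $F$-regular, and in particular Frobenius split \cite[Theorem~D]{kt}. Neither rigidity nor Frobenius splitting follows from separability.

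\begin{theorem}\label{intro:main2}
Let $p$ be any prime.
\begin{enumerate}
\item[(a)] There are infinitely many pairwise non-isomorphic smooth Fano varieties $X$ of dimension nine which have a separable polarized endomorphism and satisfy $H^1(X,T_X)\neq 0$.
\item[(b)] There is a smooth Fano variety of dimension $3p+7$ which has a separable polarized endomorphism and is not Frobenius split.
\end{enumerate}
All of these varieties have Picard number three.
\end{theorem}

The closest earlier results are Nakayama's surface and an example of Kawakami and Totaro in which Bott vanishing fails in the presence of a separable polarized endomorphism \cite[Proposition~5.1]{kt}. We know of no earlier non-toric example which is a smooth Fano variety. We do not decide the Question in dimensions three and four. Our examples also do not bear on the case of Picard number one, which is raised in \cite[Section~1.1]{kt}.

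When the Fano condition is dropped, there is no local restriction at all on the modifications that can be made over a point, as long as they are defined over a finite field.

\begin{theorem}\label{intro:main3}
Let $n\geq 2$, let $q$ be a power of $p$, and let $V\rightarrow \Aff^n$ be the blow-up of an ideal which is defined over $\FF_q$ and whose zero set is the origin. Then $V$ is an open subset of a projective variety $X$ which is smooth along $X\setminus V$ and has a separable $q$-polarized endomorphism.
\end{theorem}

\subsection{Applications to birational geometry}

In characteristic zero, a polarized endomorphism constrains both the anticanonical divisor and the cone of curves. Recall that a normal projective variety $X$ is of \textit{Calabi--Yau type} if there is an effective $\QQ$-divisor $\Delta$ such that $(X,\Delta)$ is log canonical and $K_X+\Delta\sim_\QQ 0$.

\begin{BGConjecture}[{\cite[Conjecture~1.2]{bg}}]
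A normal complex projective variety with a polarized endomorphism is of Calabi--Yau type.
\end{BGConjecture}

Broustet and Gongyo proved this for surfaces. Yoshikawa showed that a smooth rationally connected complex variety with a polarized endomorphism is even of Fano type \cite[Corollary~1.4]{yoshikawa}. In characteristic $p$, Cascini, Meng, and Zhang proved that a separable polarized endomorphism of a $\QQ$-Gorenstein variety makes $-K_X$ numerically equivalent to an effective $\QQ$-divisor \cite[Theorem~1.1]{cmz}. Theorem~\ref{intro:main3} shows that this divisor cannot always be taken log canonical. Thus the separable analogue of the conjecture fails already in dimension two.

\begin{corollary}\label{intro:cor1}
For every prime $p$, there is a smooth projective rational surface which has a separable polarized endomorphism and is not of Calabi--Yau type.
\end{corollary}

Meng and Zhang proved that a projective variety with a polarized endomorphism in characteristic zero has only finitely many contractible extremal rays \cite[Theorem~1.1]{mz}. This finiteness underlies their equivariant minimal model program; see \cite[Section~7]{mzsurvey} for the parts of that theory which extend to characteristic $p$. It fails for separable endomorphisms.

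\begin{corollary}\label{intro:cor2}
For every prime $p$, there is a smooth projective rational threefold which has a separable polarized endomorphism and infinitely many contractible extremal rays. In particular, it is not a Mori dream space.
\end{corollary}

\subsection*{Proof Strategy}

Every endomorphism constructed in this paper is birationally the Artin--Schreier map
\begin{equation*}
(y_1,\ldots,y_n)\longmapsto (y_1^q+y_1,\ldots,y_n^q+y_n).
\end{equation*}
This map is \'etale on $\Aff^n$, while at infinity it is close to the Frobenius morphism, which lifts to every blow-up defined over $\FF_q$. The idea of lifting such a map to a blow-up at infinity comes from Nakayama's example.

On $\PP^n$ the two maps agree only to order $q-1$ along the hyperplane at infinity. This is enough for linear centres, but not for a conic; see Section~\ref{sec:examples}. We therefore change the compactification. In Section~\ref{sec:bundles} we use fibre products of split projective bundles over a projective space, on which the order of agreement doubles where two boundary divisors meet. Enlarging the base makes the anticanonical divisor more positive, and in Section~\ref{sec:fano} this allows us to blow up while remaining Fano. In Section~\ref{sec:local} we use toric blow-ups to make the order of agreement at a single point larger than any given multiple of $q$, which proves Theorem~\ref{intro:main3}.

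\section{Preliminaries}
\label{sec:prelim}

All varieties are irreducible and defined over $k$, and $q$ denotes a power of $p$. Let $P$ be a projective variety and let $\J\subset \O_P$ be a nonzero coherent ideal sheaf. We write $\pi\colon X\rightarrow P$ for the blow-up of $\J$, and $E$ for the effective Cartier divisor with $\pi^{-1}\J\cdot\O_X=\O_X(-E)$. When $P$ is smooth and $\J$ defines a smooth subvariety of codimension $c\geq 2$, the variety $X$ is smooth and $K_X=\pi^*K_P+(c-1)E$. We test ampleness on $X$ with the following standard fact.

\begin{lemma}\label{lemma:ample}
Let $A$ and $L$ be Cartier divisors on $P$ such that $A$ is ample and $\J\otimes\O_P(L)$ is globally generated. For every integer $r\geq 1$, the divisor $\pi^*A+r(\pi^*L-E)$ is ample.
\end{lemma}

\begin{proof}
Generators of $\J\otimes \O_P(L)$ give a closed embedding $X\rightarrow P\times \PP^N$ under which $\O_{\PP^N}(1)$ restricts to $\O_X(\pi^*L-E)$. Our divisor is the restriction of the ample line bundle $\O_P(A)\boxtimes \O_{\PP^N}(r)$.
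\end{proof}

\subsection*{Lifting endomorphisms to blow-ups}

Given an endomorphism $f$ of $P$, we look for a commutative square
\begin{equation}
\label{eq:dagger}
\begin{tikzcd}
X \arrow[r, "\widetilde f"] \arrow[d, "\pi" left] & X \arrow[d, "\pi" right] \\
P \arrow[r, "f"] & P.
\end{tikzcd}
\tag{$\dagger$}
\end{equation}
Write $\J^{[q]}$ for the ideal sheaf generated by the $q$th powers of the local sections of $\J$. It is generated by the $q$th powers of any set of local generators.

\begin{lemma}\label{lemma:lift}
Let $f$ be a separable $q$-polarized endomorphism of $P$ such that
\begin{equation}\label{eq:condition}
(f\circ\pi)^{-1}\J\cdot\O_X=\O_X(-qE).
\end{equation}
There is a square \eqref{eq:dagger} in which $\widetilde f$ is separable and $q$-polarized. Moreover, condition \eqref{eq:condition} holds whenever $f^{-1}\J\cdot\O_P=\J^{[q]}$.
\end{lemma}

\begin{proof}
The ideal sheaf in \eqref{eq:condition} is invertible, so $\widetilde f$ exists by the universal property of the blow-up \cite[Proposition~II.7.14]{hartshorne}. It induces the same extension of function fields as $f$, so it is surjective and separable. Condition \eqref{eq:condition} says that $\widetilde f^*E=qE$. Choose an ample divisor $A$ with $f^*A\sim qA$. For large $N$ the divisor $N\pi^*A-E$ is ample by Lemma~\ref{lemma:ample}, and we have $\widetilde f^*(N\pi^*A-E)\sim q(N\pi^*A-E)$.

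For the last claim, let $g_1,\ldots,g_r$ generate $\J$ locally. Near any point of $X$, one of the $g_i$ is an equation for $E$ and divides the others. Then $g_i^q$ generates $\pi^{-1}\J^{[q]}\cdot\O_X$ near that point.
\end{proof}

\section{Endomorphisms of Split Bundles}
\label{sec:bundles}

In this section, we describe the ambient varieties for Theorems~\ref{intro:main1} and \ref{intro:main2} and write their endomorphisms in homogeneous coordinates.

\begin{defn}\label{def:P}
Fix positive integers $j,m_1,\ldots,m_r$. Consider variables $s,z_1,\ldots,z_j$ and, for each $1\leq i\leq r$, variables $t_i,x_{i,1},\ldots,x_{i,m_i}$. Grade them by the free abelian group with basis $S,H_1,\ldots,H_r$ by setting
\begin{equation*}
\deg s=\deg z_l=S,\qquad \deg t_i=H_i-S,\qquad \deg x_{i,l}=H_i.
\end{equation*}
From the affine space with these coordinates, remove the subspace $\{s=z_1=\cdots=z_j=0\}$ and the $r$ subspaces $\{t_i=x_{i,1}=\cdots=x_{i,m_i}=0\}$. We write $P(j;m_1,\ldots,m_r)$ for the quotient of the remaining open set by the torus action that the grading defines.
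\end{defn}

The variety $P(j;m)$ is a split $\PP^m$-bundle on $\PP^j$. Its map to $\PP^j\times\PP^{j+m}$ given by $([s:z],[ts:tz:x])$ is a closed embedding, which identifies it with the blow-up of $\PP^{j+m}$ along a linear subspace of dimension $m-1$. In general, $P=P(j;m_1,\ldots,m_r)$ is the fibre product of the $P(j;m_i)$ over $\PP^j$. It is a smooth toric variety whose Picard group has basis $S,H_1,\ldots,H_r$, and the sections of a divisor class are the polynomials of that degree. The classes $S$ and $H_i$ are the pullbacks of the hyperplane classes under a closed embedding $P\rightarrow \PP^j\times\prod_i\PP^{j+m_i}$. Hence they are basepoint free, and any combination of them in which all coefficients are positive is ample. Adding the degrees of the variables gives
\begin{equation}\label{eq:canonical}
-K_P=(j+1-r)S+\sum_{i=1}^r(m_i+1)H_i.
\end{equation}
The open set $U=\{st_1\cdots t_r\neq 0\}$ is an affine space. Setting $s=t_1=\cdots=t_r=1$ turns the remaining variables into coordinates on $U$.

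\begin{proposition}\label{prop:endo}
The substitution
\begin{equation}\label{eq:f}
s\mapsto s^q,\qquad z_l\mapsto z_l^q+s^{q-1}z_l,\qquad t_i\mapsto t_i^q,\qquad x_{i,l}\mapsto x_{i,l}^q+(st_i)^{q-1}x_{i,l}
\end{equation}
defines a separable $q$-polarized endomorphism $f$ of $P(j;m_1,\ldots,m_r)$.
\end{proposition}

\begin{proof}
Since $\deg(st_i)=H_i$, each variable is sent to a homogeneous polynomial of $q$ times its degree. If the images of $s$ and of all the $z_l$ vanish at a point, then $s=0$ and therefore all $z_l=0$. In the same way, if the images of $t_i$ and of all the $x_{i,l}$ vanish, then $t_i=0$ and all $x_{i,l}=0$. So \eqref{eq:f} descends to a morphism $f$, and $f^*$ is multiplication by $q$ on the Picard group. On $U$, the map sends each coordinate $y$ to $y^q+y$. Its Jacobian matrix there is the identity, so $f$ is dominant and separable.
\end{proof}

\section{Endomorphisms of Fano Varieties}
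\label{sec:fano}

We now lift the map of Proposition~\ref{prop:endo} to two kinds of blow-ups. In both cases $\varepsilon$ denotes a local equation for $E$, and we regard homogeneous polynomials as local functions by trivializing the line bundles involved.

\subsection{Blowing up a diagonal}

Fix $n\geq 4$ and set $P=P(n-2;1,1)$, with fibre variables $t_1,x_1$ and $t_2,x_2$. This is the fibre product of a $\PP^1$-bundle on $\PP^{n-2}$ with itself, and its relative diagonal is the divisor defined by
\begin{equation*}
\ell\coloneqq x_1t_2-x_2t_1,\qquad \deg \ell=H_1+H_2-S.
\end{equation*}
Let $Y=\{s=\ell=0\}$ be the part of the diagonal over the hyperplane $\{s=0\}$. It is a $\PP^1$-bundle on that hyperplane, so it is smooth and connected of codimension two in $P$. Let $\J=(s,\ell)$ be its ideal sheaf.

\begin{theorem}[\ref{intro:main1}]\label{thm:nontoric}
The blow-up $X$ of $P$ along $Y$ is a smooth $n$-fold of Picard number four. It is not toric, and for every power $q$ of $p$ it has a separable $q$-polarized endomorphism defined over $\FF_p$. When $n\geq 5$, it is Fano.
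\end{theorem}

\begin{proof}
The first claim holds because $P$ has Picard number three. We next lift $f$. Since the $q$th power map is additive, the substitution \eqref{eq:f} gives
\begin{align*}
f^*\ell&=\bigl(x_1^q+(st_1)^{q-1}x_1\bigr)t_2^q-\bigl(x_2^q+(st_2)^{q-1}x_2\bigr)t_1^q\\
&=\ell^q+(st_1t_2)^{q-1}\ell.
\end{align*}
Locally on $X$ we have $s=\varepsilon s'$ and $\ell=\varepsilon\ell'$, where $s'$ and $\ell'$ have no common zero. The ideal $(f\circ\pi)^{-1}\J\cdot\O_X$ is generated by
\begin{equation*}
\varepsilon^q(s')^q\qquad\text{and}\qquad\varepsilon^q\bigl((\ell')^q+(s't_1t_2)^{q-1}\ell'\bigr).
\end{equation*}
At a zero of $s'$, the second factor of the second generator takes the value $(\ell')^q\neq 0$. Hence this ideal is $(\varepsilon^q)$, and Lemma~\ref{lemma:lift} provides the endomorphism. All of the data are defined over $\FF_p$.

Now set $L=H_1+H_2+S$. The classes $L-\deg s=H_1+H_2$ and $L-\deg\ell=2S$ are basepoint free, so $\J\otimes\O_P(L)$ is globally generated. Equation \eqref{eq:canonical} gives $-K_P=2H_1+2H_2+(n-3)S$, and therefore
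\begin{equation}\label{eq:anticanonical}
-K_X=\pi^*\bigl(H_1+H_2+(n-4)S\bigr)+(\pi^*L-E).
\end{equation}
For $n\geq 5$ this is ample by Lemma~\ref{lemma:ample}.

Finally, suppose that $X$ is a toric variety with torus $T$. By Blanchard's lemma \cite[Proposition~4.2.1]{bsu}, an action of a connected algebraic group descends along any proper morphism $\varphi$ with $\varphi_*\O=\O$. Thus $T$ acts compatibly on $X$, on $P$, and on $\PP^{n-2}$, and it makes $P$ a toric variety. The subvariety $Y$ is $T$-stable, because it is the locus over which $\pi$ is not an isomorphism. Its image $\{s=0\}\subset\PP^{n-2}$ is then $T$-stable, so it contains a fixed point $b$. The fibre $P_b\cong\PP^1\times\PP^1$ is irreducible and $T$-stable. Since $P$ has finitely many orbits, $T$ has a dense orbit in $P_b$, so the image of $T$ in $\PGL_2\times\PGL_2$ is a torus of dimension at least two. On the other hand, this image preserves the diagonal $Y\cap P_b$, so it lies in a copy of $\PGL_2$. As $\PGL_2$ has rank one, this is a contradiction.
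\end{proof}

\subsection{Blowing up a complete intersection}

The previous proof relied on the special shape of $\ell$. Inside the intersection of two boundary divisors, arbitrary equations in the variables $x$ are allowed. Set $P=P(j;a+1)$, with fibre variables $t,x_0,\ldots,x_a$, and write $H=H_1$. We have $\dim P=a+j+1$ and $\{s=t=0\}\cong\PP^{j-1}\times\PP^a$.

Let $Z\subset\PP^a$ be a smooth complete intersection of positive dimension, defined by forms $g_1,\ldots,g_c\in\FF_q[x_0,\ldots,x_a]$ of degree $d$. The ideal sheaf $\J=(s,t,g_1,\ldots,g_c)$ defines the smooth connected subvariety $Y=\PP^{j-1}\times Z$, which has codimension $c+2$ in $P$. We denote the blow-up of $P$ along $Y$ by $X_Z$. It is smooth of Picard number three.

\begin{proposition}\label{prop:CI}
The variety $X_Z$ has a separable $q$-polarized endomorphism. It is Fano whenever $a\geq (c+1)d-1$ and $j\geq c+2$.
\end{proposition}

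\begin{proof}
The coefficients of $g_i$ lie in $\FF_q$, so $g_i(x_0^q,\ldots,x_a^q)=g_i^q$. Hence \eqref{eq:f} gives
\begin{equation*}
f^*g_i=g_i^q+(st)^{q-1}h_i
\end{equation*}
for some polynomials $h_i$. Locally on $X_Z$, write $s=\varepsilon s'$, $t=\varepsilon t'$, and $g_i=\varepsilon g_i'$, so that $s',t',g_1',\ldots,g_c'$ have no common zero. The ideal $(f\circ\pi)^{-1}\J\cdot\O_{X_Z}$ is $\varepsilon^q$ times the ideal generated by
\begin{equation*}
(s')^q,\qquad (t')^q,\qquad (g_i')^q+\varepsilon^{q-2}(s't')^{q-1}h_i\quad\text{for }1\leq i\leq c.
\end{equation*}
At a common zero of these functions we would have $s'=t'=0$ and then $g_i'=0$ for all $i$. So they generate the unit ideal, and Lemma~\ref{lemma:lift} applies.

Set $L=dH+S$. Subtracting the degrees of $s$, $t$, and $g_i$ from $L$ leaves the basepoint free classes $dH$, $(d-1)H+2S$, and $S$. Therefore $\J\otimes\O_P(L)$ is globally generated. Equation \eqref{eq:canonical} gives $-K_P=(a+2)H+jS$, so that
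\begin{equation*}
-K_{X_Z}=\pi^*\bigl((a+2-(c+1)d)H+(j-c-1)S\bigr)+(c+1)(\pi^*L-E).
\end{equation*}
Under the stated inequalities, this is ample by Lemma~\ref{lemma:ample}.
\end{proof}

Taking $Z$ to be a cubic fourfold gives Fano varieties with moduli. Note that every cubic over $\Fbar$ is defined over some $\FF_q$.

\begin{theorem}[\ref{intro:main2} (a)]\label{thm:nonrigid}
Let $j=3$ and let $Z\subset\PP^5$ be a smooth cubic hypersurface defined over $\Fbar$. Then $X=X_Z$ is a smooth Fano ninefold with a separable polarized endomorphism, and $H^1(X,T_X)\neq0$. As $Z$ varies, these varieties form infinitely many isomorphism classes.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:CI} with $(a,c,d,j)=(5,1,3,3)$. Let $g$ be the equation of $Z$.

The normal bundle of $E$ is negative on the fibres of $E\rightarrow Y$. So any local section of $\pi_*T_X$ is tangent to $E$, and the vector field that it induces on $P$ preserves $\pi_*\O_X(-E)=\J$. Conversely, a vector field preserving $\J$ acts on the Rees algebra and lifts to $X$. This gives an exact sequence
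\begin{equation*}
0\longrightarrow\pi_*T_X\longrightarrow T_P\longrightarrow N_{Y/P}\longrightarrow0.
\end{equation*}
Since $H^1(P,\pi_*T_X)$ injects into $H^1(X,T_X)$, it suffices to show that $H^0(P,T_P)\rightarrow H^0(Y,N_{Y/P})$ is not surjective.

The equations $s,t,g$ identify $N_{Y/P}$ with $\O_Y(S)\oplus\O_Y(H-S)\oplus\O_Y(3H)$. The space of sections of the last summand is $H^0(Z,\O_Z(3))$, which has dimension $55$. By the Euler sequence of the toric variety $P$ and the vanishing of $H^1(P,\O_P)$, every global vector field comes from a degree-preserving derivation $\delta$ of the polynomial ring in Definition~\ref{def:P}. Its component in $\O_Y(3H)$ is the restriction to $Y$ of
\begin{equation*}
\delta g=\sum_{i=0}^5(\delta x_i)\frac{\partial g}{\partial x_i}.
\end{equation*}
Each $\delta x_i$ has degree $H$, so it is a linear form in $x_0,\ldots,x_5$ plus a multiple of $t$. Hence $\delta g|_Y$ lies in the span of the $36$ forms $x_l\,\partial g/\partial x_i$. As $36<55$, we conclude that $H^1(X,T_X)\neq0$.

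For the last claim, recall that the cone of curves of a smooth Fano variety is generated by finitely many curves, in any characteristic \cite{mori}. The curves contracted by $\pi$ are all numerically proportional, so $\pi$ is the contraction of one of finitely many extremal rays. The isomorphism class of $X$ therefore determines $Y=\PP^2\times Z$ up to finitely many possibilities. By the Grothendieck--Lefschetz theorem, $\Pic(Z)$ is generated by $\O_Z(1)$. Thus the two projections are the only extremal contractions of $Y$, and $Y$ determines $Z$ up to projective equivalence. Smooth cubics over $\Fbar$ are dense in $\PP^{55}$, while $\dim\PGL_6=35$, so they do not lie in finitely many orbits.
\end{proof}

Recall that $X$ is \textit{Frobenius split} if the map $\O_X\rightarrow F_*\O_X$ given by the absolute Frobenius morphism $F$ has an $\O_X$-linear left inverse. We use the following consequence of \cite[Theorem~1.3.8]{bk}. If $X$ is smooth and Frobenius split, then there is a section $\sigma$ of $\O_X((1-p)K_X)$ with this property: on writing $\sigma=h\cdot(dy_1\wedge\cdots\wedge dy_n)^{1-p}$ in local coordinates at any point, the monomial $(y_1\cdots y_n)^{p-1}$ occurs in $h$.

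\begin{theorem}[\ref{intro:main2} (b)]\label{thm:nonsplit}
Let $a=3p+2$ and $j=4$. Choose $q>a$ and distinct elements $\lambda_0,\ldots,\lambda_a\in\FF_q$, and let $Z\subset\PP^a$ be defined by
\begin{equation*}
g_1=\sum_{i=0}^a x_i^{p+1}\qquad\text{and}\qquad g_2=\sum_{i=0}^a\lambda_ix_i^{p+1}.
\end{equation*}
Then $X=X_Z$ is a smooth Fano variety of dimension $3p+7$ which has a separable polarized endomorphism and is not Frobenius split.
\end{theorem}

\begin{proof}
The Jacobian matrix of $(g_1,g_2)$ has rows $(x_i^p)$ and $(\lambda_ix_i^p)$. A point of $Z$ has at least two nonzero coordinates, so this matrix has rank two along $Z$. Hence $Z$ is a smooth complete intersection, and Proposition~\ref{prop:CI} applies with $c=2$ and $d=p+1$.

Suppose that $X$ is Frobenius split, and let $\sigma$ be a section as above. We have $K_X=\pi^*K_P+3E$ and $\pi_*\O_X(-mE)=\J^m$ for $m\geq 0$. So $\sigma$ is a section of $\J^{3(p-1)}\otimes\O_P((1-p)K_P)$, and it is given by a polynomial
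\begin{equation*}
G=\sum_{\alpha,\beta}s^\alpha t^\beta G_{\alpha,\beta}(z,x)
\end{equation*}
of the same degree as $M=(st\,z_1\cdots z_4\,x_0\cdots x_a)^{p-1}$.

The affine space $U$ is disjoint from $Y$, so it is also an open subset of $X$. In the coordinates on $U$, the function $h$ is a nonzero constant times $G|_{s=t=1}$. Since the degrees of $s$ and $t$ are linearly independent, $M$ is the only monomial of its degree that restricts to $(z_1\cdots z_4\,x_0\cdots x_a)^{p-1}$. Applying the property of $\sigma$ at the origin of $U$, we find that $M$ occurs in $G$.

Now consider the affine chart $z_1=x_0=1$ of $P$, which meets $Y$. On this chart, the coefficient of $s^\alpha t^\beta$ in an element of $(s,t,g_1,g_2)^m$ lies in $(g_1,g_2)$ whenever $\alpha+\beta<m$. As $2(p-1)<3(p-1)$, the polynomial $G_{p-1,p-1}$ vanishes on a dense open subset of $Y=\PP^3\times Z$, and so on all of $Y$. The homogeneous ideal of $Z$ is $(g_1,g_2)$, and we obtain
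\begin{equation*}
G_{p-1,p-1}\in(g_1,g_2)\subset(x_0^p,\ldots,x_a^p).
\end{equation*}
Therefore $M$ does not occur in $G$, which is a contradiction.
\end{proof}

\section{Blow-ups Centred at a Point}
\label{sec:local}

In this section, we prove Theorem~\ref{intro:main3} and its corollaries. The first step is to find a point at which a separable endomorphism is very close to the Frobenius morphism.

\begin{proposition}\label{prop:contact}
Let $n\geq2$ and $m\geq1$. There are a smooth projective toric variety $P$, an open subset $\Spec k[u_1,\ldots,u_n]\subset P$ with origin $o$, and a separable $q$-polarized endomorphism $f$ of $P$ such that
\begin{enumerate}
\item[(i)] $f^{-1}(o)=\{o\}$, and
\item[(ii)] $f^*u_i-u_i^q\in\m^{q+m(q-1)}$ for each $i$, where $\m$ is the maximal ideal of $\O_{P,o}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $(\PP^1)^n$ and the separable $q$-polarized endomorphism given by $y_l\mapsto y_l^q+y_l$. The point $(\infty,\ldots,\infty)$ is its own preimage. The coordinates $w_l=1/y_l$ at this point satisfy
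\begin{equation*}
f^*w_l=w_l^q\,(1+w_l^{q-1})^{-1}.
\end{equation*}
We blow up $m$ times while maintaining the following situation: the map $f$ is a separable $q$-polarized endomorphism satisfying (i), each $u_i$ is a Laurent monomial in $w_1,\ldots,w_n$, and each $w_l$ is a nonconstant monomial in $u_1,\ldots,u_n$. At the start this holds with $u_i=w_i$. In this situation, there are integers $e_{i,l}$ such that
\begin{equation}\label{eq:monomial}
f^*u_i=u_i^q\prod_{l=1}^n(1+w_l^{q-1})^{e_{i,l}}.
\end{equation}
The product on the right is a unit with value $1$ at $o$. Together with (i), this shows that the ideal sheaf $\J$ of $o$ satisfies $f^{-1}\J\cdot\O_P=\J^{[q]}$. By Lemma~\ref{lemma:lift}, $f$ lifts to a separable $q$-polarized endomorphism of the blow-up of $o$. Equation \eqref{eq:monomial} shows that the lift acts on the exceptional divisor $\PP^{n-1}$ by $[u_1:\cdots:u_n]\mapsto[u_1^q:\cdots:u_n^q]$.

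Choose an index $\nu$, and pass to the chart with coordinates $u_\nu$ and $u_i/u_\nu$ for $i\neq\nu$. We again call these coordinates $u_1,\ldots,u_n$. The preimage of the new origin lies in the exceptional divisor by (i), so it consists of the new origin alone. Hence the situation is maintained.

Take $\nu=1,2,1,2,\ldots$ in turn. After the first step, every $w_l$ is divisible by $u_1$. A step with $\nu=2$ rewrites the monomial $u_1^\alpha u_2^\beta$ as $u_1^\alpha u_2^{\alpha+\beta}$, and a step with $\nu=1$ rewrites it as $u_1^{\alpha+\beta}u_2^\beta$. So this common factor of the $w_l$ is successively $u_1,\ u_1u_2,\ u_1^2u_2,\ u_1^2u_2^3,\ldots$, and its degree increases at each step. After $m$ steps we have $w_l\in\m^m$ for every $l$, and (ii) follows from \eqref{eq:monomial}.
\end{proof}

\begin{theorem}[\ref{intro:main3}]\label{thm:local}
Let $n\geq 2$ and let $J\subset k[u_1,\ldots,u_n]$ be an ideal whose zero set is the origin and which is generated by polynomials with coefficients in $\FF_q$. The blow-up $V$ of $J$ is an open subset of a projective variety $X$ which is smooth along $X\setminus V$ and has a separable $q$-polarized endomorphism.
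\end{theorem}

\begin{proof}
Choose $r$ such that $u_i^r\in J$ for all $i$, and apply Proposition~\ref{prop:contact} with $m=2nr$. Extend $J$ to an ideal sheaf $\J$ on $P$ which is trivial away from $o$, and let $X$ be its blow-up. This variety contains $V$ and agrees with $P$ away from the fibre over $o$. By Lemma~\ref{lemma:lift}, it is enough to prove that $f^{-1}\J\cdot\O_P=\J^{[q]}$. Both sides are trivial away from $o$ by (i), so we work in the local ring $\O_{P,o}$.

We have $J^{[q]}\supset(u_1^{rq},\ldots,u_n^{rq})\supset\m^{nrq}$. Since $2(q-1)\geq q$, we also have $q+m(q-1)>nrq$. Hence (ii) gives $f^*u_i\equiv u_i^q$ modulo $\m J^{[q]}$. For each generator $g\in\FF_q[u_1,\ldots,u_n]$ of $J$, it follows that
\begin{equation*}
f^*g\equiv g(u_1^q,\ldots,u_n^q)=g^q\pmod{\m J^{[q]}}.
\end{equation*}
So the elements $f^*g$ lie in $J^{[q]}$ and generate it modulo $\m J^{[q]}$. By Nakayama's lemma, they generate $J^{[q]}$.
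\end{proof}

\subsection{Calabi--Yau type and extremal rays}

A composition of blow-ups whose centres lie over the origin of $\Aff^n$ is the blow-up of a single subscheme supported at the origin \cite[Tag~080B]{stacks}. Applying this over $\FF_q$, we see that Theorem~\ref{thm:local} covers every such composition whose centres are defined over $\Fbar$. When the centres are smooth, the resulting variety $X$ is smooth, projective, and rational.

\begin{proof}[Proof of Corollary~\ref{intro:cor1}]
Working over $\Fbar$, blow up the origin of $\Aff^2$, and then five distinct points of the exceptional curve. On each of the five new exceptional curves, blow up three distinct points away from the strict transform of the first. Let $X$ be the surface given by Theorem~\ref{thm:local}. Let $C$ and $C_1,\ldots,C_5$ be the strict transforms in $X$ of the first curve and of the next five. These are smooth rational curves with
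\begin{equation*}
C^2=-6,\qquad C_i^2=-4,\qquad C\cdot C_i=1,\qquad K_X\cdot C=4,\qquad K_X\cdot C_i=2.
\end{equation*}

Suppose that $\Delta$ is effective, that $(X,\Delta)$ is log canonical, and that $K_X+\Delta$ is numerically trivial. Let $b$ and $b_i$ be the coefficients of $C$ and $C_i$ in $\Delta$, so that $b\leq1$. Intersecting with $C_i$ gives $0\geq2-4b_i$, and hence $b_i\geq\frac12$. Intersecting with $C$ then gives
\begin{equation*}
0\geq4-6b+\sum_{i=1}^5b_i\geq4-6+\frac52>0,
\end{equation*}
which is absurd.
\end{proof}

Following \cite[Definition~5.2]{mzsurvey}, an extremal ray $\RR_{\geq0}[C]$ of $\NE(X)$ is \textit{contractible} if there is a surjection $\varphi$ from $X$ to a projective variety with $\varphi_*\O_X=\O$ that has two properties. The curves contracted by $\varphi$ are those whose classes lie in the ray, and the $\QQ$-divisors of degree zero on $C$ are those which are numerically pullbacks under $\varphi$.

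\begin{proof}[Proof of Corollary~\ref{intro:cor2}]
Plane cubics that are reducible or non-reduced have codimension two among all cubics. So there is a pencil of cubics over $\Fbar$ with nine distinct base points and with every member integral. Blow up the origin of $\Aff^3$, and then the base points of such a pencil in the exceptional plane. Let $\pi\colon X\rightarrow P$ be the blow-up given by Theorem~\ref{thm:local}. The support of $E$ is the fibre
\begin{equation*}
\pi^{-1}(o)=\Sigma\cup E_1\cup\cdots\cup E_9,
\end{equation*}
where $\Sigma$ is the plane blown up at the nine points and $E_i\cong\PP^2$. Each $e_i=E_i\cap\Sigma$ is a line in $E_i$ and an exceptional curve in $\Sigma$. The divisor $E_i$ restricts to $e_i$ on $\Sigma$, and the total transform of the first exceptional plane restricts to minus the class of a line. So $\Pic(X)\rightarrow\Pic(\Sigma)$ is surjective and $N_1(\Sigma)\rightarrow N_1(X)$ is injective.

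We first recall why $\Sigma$ has infinitely many $(-1)$-curves. For each integer $m$, the class
\begin{equation*}
\Gamma_m=e_1+m(e_2-e_3)-m^2K_\Sigma
\end{equation*}
satisfies $\Gamma_m^2=K_\Sigma\cdot\Gamma_m=-1$. Since $-K_\Sigma$ is nef, $K_\Sigma-\Gamma_m$ is not effective, and Riemann--Roch shows that $\Gamma_m$ is effective. The curves of degree zero against $-K_\Sigma$ are the members of the pencil. Hence $\Gamma_m\sim C-lK_\Sigma$ for some $l\geq0$ and some integral curve $C$ with $K_\Sigma\cdot C=-1$. Then $C^2=-1-2l$, and adjunction forces $l=0$. So every $\Gamma_m$ is the class of a $(-1)$-curve.

It remains to show that each $(-1)$-curve $C\subset\Sigma$ other than $e_1,\ldots,e_9$ spans a contractible extremal ray of $\NE(X)$. Let $\Sigma\rightarrow\Sigma'$ be the contraction of $C$. Call a divisor $D$ on $X$ \textit{adapted} if $D|_\Sigma$ is the pullback of an ample divisor on $\Sigma'$, and $D=A'+rE$ with $A'$ ample and $r\geq0$. Adapted divisors exist. Indeed, take any $D_0$ with the required restriction to $\Sigma$, and a divisor $A$ on $P$ such that $\pi^*A-E$ is ample. Then $D_0+r\pi^*A$ is adapted for large $r$.

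Let $D=A'+rE$ be adapted. On a subvariety of positive dimension not contained in $\pi^{-1}(o)$, it restricts to an ample divisor plus an effective one. It is ample on each $E_i$, because $D\cdot e_i>0$. On $\Sigma$ it is nef and big, and $C$ is the only curve of degree zero. Thus $D$ is nef, and $C$ is the only subvariety of positive dimension on which $D$ is not big. By Keel's theorem \cite[Theorem~0.2]{keel}, a nef line bundle on a projective scheme in positive characteristic is semiample if it is semiample on the reduced closure of the union of the subvarieties on which it is not big. Since $D$ is trivial on $C\cong\PP^1$, it is semiample. It therefore defines a morphism $\varphi$ with $\varphi_*\O_X=\O$ which contracts $C$ and no other curve.

If a divisor $M$ satisfies $M\cdot C=0$, then $M+lD$ is adapted for large $l$. It defines the same morphism $\varphi$, so $M$ is $\QQ$-linearly equivalent to a pullback under $\varphi$.

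Finally, we check that the ray is extremal. Take $\gamma\in\NE(X)$ with $D\cdot\gamma=0$. Write $\gamma$ as a limit of classes of effective real cycles $\alpha_l+\beta_l$, where $\alpha_l$ is supported in $\pi^{-1}(o)$ and no component of $\beta_l$ lies in $\pi^{-1}(o)$. We have
\begin{equation*}
0\leq A'\cdot\beta_l\leq D\cdot\beta_l\leq D\cdot(\alpha_l+\beta_l),
\end{equation*}
so $\beta_l$ tends to zero. Every curve in $E_i$ is numerically a multiple of $e_i$, so the classes $\alpha_l$, and hence $\gamma$, lie in $\NE(\Sigma)$. Because $D|_\Sigma$ is the pullback of an ample divisor, $\gamma$ maps to zero in $N_1(\Sigma')$, and so it is a multiple of $[C]$. Thus $\RR_{\geq0}[C]$ is the face of $\NE(X)$ cut out by $D$, as required. The cone of curves of a Mori dream space is polyhedral, so $X$ is not one.
\end{proof}

\section{Examples}
\label{sec:examples}

We finish with three computations which explain the choices made above. In the first two, $f$ is the endomorphism of $\PP^n$ given by
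\begin{equation*}
[x_0:x_1:\cdots:x_n]\longmapsto[x_0^q:x_1^q+x_0^{q-1}x_1:\cdots:x_n^q+x_0^{q-1}x_n].
\end{equation*}

\begin{example}
Take $n=2$. An $\FF_q$-point of the line $\{x_0=0\}$ has ideal $(x_0,\ell)$ for a linear form $\ell\in\FF_q[x_1,x_2]$, and $f^*\ell=\ell^q+x_0^{q-1}\ell$. As in the proof of Theorem~\ref{thm:nontoric}, condition \eqref{eq:condition} holds for the blow-up of any set of these points; compare \cite[Example~4.5]{nakayama2010}. The resulting surface is toric if there are at most two points. With three or more, the strict transform of the line has self-intersection at most $-2$, so the surface is not Fano.
\end{example}

For a nonlinear centre, agreement with Frobenius to order $q-1$ need not be enough.

\begin{example}
Take $n=3$, and let $X$ be the Fano threefold obtained by blowing up a smooth conic $\{x_0=g=0\}$, where $g\in\FF_q[x_1,x_2,x_3]$. Let $B$ be the polar form of $g$, and write $x=(x_1,x_2,x_3)$ and $x^{(q)}=(x_1^q,x_2^q,x_3^q)$. We have
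\begin{equation*}
f^*g=g^q+x_0^{q-1}h,\qquad\text{where } h=B(x^{(q)},x)+x_0^{q-1}g.
\end{equation*}
The form $h$ is nonzero at a general point of the conic, because the tangent line at $x$ contains no other point of the conic. Writing $x_0=\varepsilon x_0'$ and $g=\varepsilon g'$, the ideal $(f\circ\pi)^{-1}\J\cdot\O_X$ equals
\begin{equation*}
\varepsilon^{q-1}\cdot\bigl(\varepsilon(x_0')^q,\ \varepsilon(g')^q+(x_0')^{q-1}h\bigr).
\end{equation*}
The second factor vanishes on the curve $\varepsilon=x_0'=0$ and on no divisor. So this ideal is not invertible, and $f$ does not lift to $X$. This is the reason for the additional equation $t=0$ in Proposition~\ref{prop:CI}.
\end{example}

The construction of Theorem~\ref{thm:nontoric} narrowly fails to be Fano in dimension four.

\begin{example}
Let $X$ be the variety of Theorem~\ref{thm:nontoric} with $n=4$. It is not toric, it has a separable polarized endomorphism, and $-K_X$ is basepoint free by \eqref{eq:anticanonical}. Consider the plane $\{t_1=t_2=0\}\subset P$. The classes $H_1$ and $H_2$ are trivial on it, and $\J$ restricts to the ideal of the line $\{s=0\}$. The strict transform $C$ of any other line in this plane satisfies $\pi^*S\cdot C=E\cdot C=1$. Equation \eqref{eq:anticanonical} then gives $K_X\cdot C=0$.
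\end{example}

\begin{thebibliography}{99}

\bibitem{bk}
M.~Brion and S.~Kumar.
\newblock \textit{Frobenius splitting methods in geometry and representation theory}.
\newblock Progress in Mathematics 231. Birkh\"auser, 2005.

\bibitem{bsu}
M.~Brion, P.~Samuel, and V.~Uma.
\newblock \textit{Lectures on the structure of algebraic groups and geometric applications}.
\newblock CMI Lecture Series in Mathematics 1. Hindustan Book Agency, 2013.

\bibitem{bg}
A.~Broustet and Y.~Gongyo.
\newblock Remarks on log Calabi--Yau structure of varieties admitting polarized endomorphisms.
\newblock \textit{Taiwanese J. Math.} 21, 2017. arXiv:1607.01382.

\bibitem{cmz}
P.~Cascini, S.~Meng, and D.-Q.~Zhang.
\newblock Polarized endomorphisms of normal projective threefolds in arbitrary characteristic.
\newblock \textit{Math. Ann.} 378, 2020. arXiv:1710.01903.

\bibitem{fakhruddin}
N.~Fakhruddin.
\newblock Questions on self maps of algebraic varieties.
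\newblock \textit{J. Ramanujan Math. Soc.} 18, 2003.

\bibitem{hartshorne}
R.~Hartshorne.
\newblock \textit{Algebraic geometry}.
\newblock Graduate Texts in Mathematics 52. Springer, 1977.

\bibitem{kt}
T.~Kawakami and B.~Totaro.
\newblock Endomorphisms of varieties and Bott vanishing.
\newblock \textit{J. Algebraic Geom.} 34, 2025. arXiv:2302.11921.

\bibitem{keel}
S.~Keel.
\newblock Basepoint freeness for nef and big line bundles in positive characteristic.
\newblock \textit{Ann. of Math.} 149, 1999.

\bibitem{mzsurvey}
S.~Meng and D.-Q.~Zhang.
\newblock Normal projective varieties admitting polarized or int-amplified endomorphisms.
\newblock \textit{Acta Math. Vietnam.} 45, 2020. arXiv:1806.07747.

\bibitem{mz}
S.~Meng and D.-Q.~Zhang.
\newblock Semi-group structure of all endomorphisms of a projective variety admitting a polarized endomorphism.
\newblock \textit{Math. Res. Lett.} 27, 2020. arXiv:1806.05828.

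\bibitem{mzz}
S.~Meng, D.-Q.~Zhang, and G.~Zhong.
\newblock Non-isomorphic endomorphisms of Fano threefolds.
\newblock \textit{Math. Ann.} 383, 2022. arXiv:2008.10295.

\bibitem{mori}
S.~Mori.
\newblock Threefolds whose canonical bundles are not numerically effective.
\newblock \textit{Ann. of Math.} 116, 1982.

\bibitem{nakayama2002}
N.~Nakayama.
\newblock Ruled surfaces with non-trivial surjective endomorphisms.
\newblock \textit{Kyushu J. Math.} 56, 2002.

\bibitem{nakayama2010}
N.~Nakayama.
\newblock Separable endomorphisms of surfaces in positive characteristic.
\newblock In \textit{Algebraic geometry in East Asia, Seoul 2008}, Adv. Stud. Pure Math. 60. Math. Soc. Japan, 2010.

\bibitem{stacks}
The Stacks Project Authors.
\newblock \textit{The Stacks Project}. \url{https://stacks.math.columbia.edu}.

\bibitem{totaro}
B.~Totaro.
\newblock Endomorphisms of Fano 3-folds and log Bott vanishing.
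\newblock arXiv:2305.18660.

\bibitem{yoshikawa}
S.~Yoshikawa.
\newblock Structure of Fano fibrations of varieties admitting an int-amplified endomorphism.
\newblock \textit{Adv. Math.} 391, 2021. arXiv:2002.01257.

\end{thebibliography}

\end{document}
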